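# Arbitrarily Sharp Resonances between Quasinormal Modes of Kerr Black Holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the resonant excitation of quasinormal modes (QNMs) has no upper limit in vacuum general relativity. At every fixed subextremal spin above a threshold, the Kerr spectrum contains pairs of overtones of a common multipole whose separation is arbitrarily small and whose excitation factors exceed those of their neighbors by an arbitrarily large ratio. When the spin is varied, every sufficiently high multipole in a range of $m/\ell$ undergoes an avoided crossing with gap of order $\ell^{-1/4}$ and amplification of order $\ell^{1/4}$. The hyperbola, lemniscate, and quarter-power Lorentzian seen numerically at low multipoles become asymptotically exact. The proof reduces the Teukolsky problem to a three-term equation whose exceptional points form a lattice.

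**Introduction—** Black hole spectroscopy compares the ringdown of a merger remnant with the QNM frequencies and excitation factors of the Kerr spacetime [1,2]. Motohashi [3] discovered numerically that two Kerr overtones can approach and repel each other as the spin varies, while their excitation factors grow in opposite directions. He attributed this resonance to a nearby exceptional point (EP). From a two-level model for nonrotating black holes he derived a hyperbola for the frequencies, a lemniscate for the excitation factors, and a quarter-power Lorentzian for the peak.

The local behavior near a given EP and its time-domain signature are now well understood [4–7]. Exact EPs have been located numerically by adding a second continuous parameter, such as a field mass [8], a cosmological constant [4,9], or a charge [10]. In vacuum Kerr the spin is the only continuous parameter, whereas a degeneracy generically needs two. There, independent calculations confirmed the resonances and inferred EPs at complex spin [11]. Further resonances were found near the algebraically special frequencies, and these become milder from $\ell=2$ to $4$ [12]. EPs also occur for total-transmission modes, which obey different boundary conditions [13]. To our knowledge, the evidence for Kerr QNM resonances consists of finitely many numerical examples, which leave open how sharp a resonance can be.

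In this Letter, we show from the full Teukolsky equations that Kerr resonances become arbitrarily sharp, even when the spin is held fixed. We set $G=c=M=1$.

**Kerr overtones at large multipoles—** Fix an integer spin weight $s$; gravitational waves have $s=-2$. The radial equation is [1]

$$
\Delta^{-s}(\Delta^{s+1}R')'+\left[\frac{K^2-2is(r-1)K}{\Delta}+4is\omega r-\lambda\right]R=0. \tag{1}
$$

Here $\Delta=r^2-2r+a^2=(r-r_+)(r-r_-)$, $K=(r^2+a^2)\omega-am$, and $\lambda={}_sA_{\ell m}+a^2\omega^2-2am\omega$, where ${}_sA_{\ell m}(a\omega)$ is the spheroidal eigenvalue. The solution ingoing at the horizon behaves at infinity as $A_{\rm in}r^{-1}e^{-i\omega r_*}+A_{\rm out}r^{-2s-1}e^{i\omega r_*}$. All quantities are continued analytically from real $\omega>0$. The QNMs are the zeros $\omega_n$ of $A_{\rm in}$, and their excitation factors are [2]

$$
B_n=\frac{A_{\rm out}}{2\omega\,\partial_\omega A_{\rm in}}\bigg|_{\omega_n}. \tag{2}
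$$

An EP is a pair $(\omega_{\rm EP},a_{\rm EP})$, with complex spin allowed, at which $A_{\rm in}$ has a double zero in $\omega$.

Put $L=\ell+1/2$ and $\mu=m/L$. Let $\mu_c\simeq0.744$ be the eikonal boundary below which damped and zero-damping modes coexist [14]. We write $X\asymp Y$ when $X/Y$ lies between two positive constants. All constants, including $c,C,\alpha_0,R_1,R_2>0$ below, are independent of $\ell$, $m$, and the sharpness parameter $g$.

We say that a multipole has a *$g$-resonance* at a real spin $a_*$ if it has an EP with

$$
L|a_*-a_{\rm EP}|\asymp L|{\rm Im}\,a_{\rm EP}|\asymp g^2, \tag{3}
$$

and if the following hold whenever $a$ is real and $\alpha=L(a-a_{\rm EP})$ satisfies $|\alpha|\le\alpha_0$.

(i) Exactly two QNMs of the multipole lie in $|\omega-\omega_{\rm EP}|<R_1$. They satisfy

$$
\omega_\pm=\omega_{\rm EP}\pm\sqrt{\gamma\alpha}+O(\alpha),\qquad
B_\pm=B_0\left[\pm\frac1{\sqrt{\gamma\alpha}}+O(1)\right], \tag{4}
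$$

where $\gamma$ and $B_0\ne0$ do not depend on $a$, and $|\gamma|\asymp1$.

(ii) The annulus $R_1\le|\omega-\omega_{\rm EP}|\le R_2$ contains at least one further QNM of the multipole. Every such QNM is simple and has $|B_n|\asymp|B_0|$.

For small $g$, the gap and the amplification at $a=a_*$ are therefore

$$
|\omega_+-\omega_-|\asymp g,\qquad |B_\pm/B_n|\asymp 1/g. \tag{5}
$$

As $a$ varies, $\alpha$ follows a line that misses the origin. Its square root traces a rectangular hyperbola, and the reciprocal of that traces a lemniscate of Bernoulli. Both $|B_+-B_-|$ and $|\omega_+-\omega_-|^{-1}$ are proportional to

$$
\left[(a-{\rm Re}\,a_{\rm EP})^2+({\rm Im}\,a_{\rm EP})^2\right]^{-1/4}.
$$

Across the peak, where $\alpha=O(g^2)$, these three laws of Ref. [3] hold with relative error $O(g)$.

**Theorem.** *There are $\mu_1<\mu_c$, $a_1<1$, and an open set $\mathcal O$ of pairs $(\mu,a)$ with projections $(\mu_1,\mu_c)$ and $(a_1,1)$, such that the following hold for any sufficiently small rectangle $\mathcal M\times\mathcal J$ around any point of $\mathcal O$. The constants depend only on $s$ and the rectangle.*

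*(A) Fix $a_*\in\mathcal J$ and $0<g\le c$. For every sufficiently large $\ell$, at least $cg^4L$ values of $m$ have a $g$-resonance at $a_*$.*

*(B) For every sufficiently large $\ell$, every $m$ with $m/L\in\mathcal M$, and every $g\in[CL^{-1/4},c]$, the multipole has a $g$-resonance at some spin in $\mathcal J$. If $g\ge CL^{-1/6}$, it has at least $cg^2L$ of them, with distinct EPs.*

By (A), the amplification is unbounded on every single Kerr black hole with $a_1<a<1$. The surface gravity is fixed in this statement, so the small gaps do not come from the crowding of modes at extremality.

**Theory of the spectral junction—** Define

$$
\Omega=\omega/L,\quad \chi=a\Omega,\quad \sigma=s/L,\quad \hat\Lambda=(\lambda+s)/L^2,\quad d=r_+-r_-.
$$

For the radial equation take $y=\Delta^{s/2}R$ and the coordinate $\rho=\ln[(r-r_-)/(r-r_+)]$. For the angular equation take $y$ to be the spheroidal harmonic and the coordinate $\xi={\rm artanh}\cos\vartheta$. Both equations then read exactly $y''+L^2Qy=0$, with

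$$
Q_{\rm rad}=d^{-2}\left\{[K/L-i\sigma(r-1)]^2-\Delta(\hat\Lambda-4i\sigma\Omega r)\right\}, \tag{6}
$$

$$
Q_{\rm ang}=(\hat\Lambda-4\sigma\chi\cos\vartheta)\sin^2\vartheta-(\mu-\chi\sin^2\vartheta+\sigma\cos\vartheta)^2. \tag{7}
$$

We use the complex WKB method [15,16] in a form that is uniform in parameters. Let $Q(x;p)$ be holomorphic in $x$ and in a parameter vector $p$. The following definitions refer to a fixed value $p=p_0$.

A *Stokes curve* is a curve on which $\sqrt Q\,dx$ is real. Three Stokes curves leave each simple zero of $Q$ and bound three sectors. A path is *progressive* if ${\rm Im}(\sqrt Q\,dx)/|\sqrt Q\,dx|$ has fixed sign and is bounded away from zero.

A *chain* of length $N=2$ or $3$ consists of simple zeros $x_1,\dots,x_N$, joined consecutively by Stokes arcs, and two progressive tails. The tails leave $x_1$ and $x_N$ inside the sectors opposite to the arcs. Each ends along a ray, either at a fixed fourth-order pole of $Q$ or at infinity. In the latter case $Q$ must tend to a nonzero constant exponentially, with its derivatives and uniformly near $p_0$. We work in a thin simply connected neighborhood of the chain.

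For $N=3$, the *inner side* is the side on which the two arcs meet at angle $2\pi/3$. For $N=2$, either side will do. On the inner side choose $S=\int\sqrt Q\,dx$ so that ${\rm Im}\,S$ increases away from the chain, and continue it to the tails. Let $y_1$ and $y_{N+1}$ be the solutions asymptotic to $S'^{-1/2}e^{-iLS}$ at the two ends, where they are recessive. We write $[y,\tilde y]=y\tilde y'-y'\tilde y$.

**Lemma 1.** *For large $L$ and $p$ in an $L$-independent complex neighborhood of $p_0$,*

$$
[y_1,y_{N+1}]=\pm2L\sum_{j=1}^N e^{-2iLS(x_j)}(1+e_j). \tag{8}
$$

*Where this vanishes, $y_{N+1}=(1+e_0)y_1$. All $e_j$ are holomorphic in $p$ and are $O(1/L)$.*

The proof is in the Supplemental Material. We first apply the lemma to the angular equation. At $\sigma=0$ and $(\hat\Lambda,\chi)=(\mu^2,\mu/2)$, the function $Q_{\rm ang}/\mu^2$ increases with $\sin^2\vartheta$ from $-1$ to $3/4$. The real $\xi$ axis is thus a chain of length two.

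Let $J(\hat\Lambda,\chi,\mu,\sigma)$ be the integral of $\sqrt{Q_{\rm ang}}$ between the two zeros. By Eq. (8), regularity at both poles means $LJ+O(1/L)=\pi(n+1/2)$. For real parameters this is the usual Bohr–Sommerfeld rule, in which $n$ counts the nodes. Hence $n=\ell-m$, and the right-hand side equals $\pi L(1-\mu)$.

The value $\mu_c$ is defined by $J(\mu_c^2,\mu_c/2,\mu_c,0)=\pi(1-\mu_c)$ [14]. Since $\partial J/\partial\hat\Lambda>0$, the implicit function theorem gives

$$
\hat\Lambda=\Lambda(\chi,\mu)+O(1/L),\qquad J(\Lambda,\chi,\mu,0)=\pi(1-\mu). \tag{9}
$$

Both terms of $\hat\Lambda$ are holomorphic in $(\chi,\mu)$ on a fixed complex neighborhood of $(\mu_c/2,\mu_c)$.

The main geometric input concerns the radial equation. It is also proved in the Supplemental Material.

**Lemma 2.** *There are an open set $\mathcal O$ with projections as in the Theorem and a real-analytic function $\Omega_Y(\mu,a)$ on it, with ${\rm Re}\,\Omega_Y>0>{\rm Im}\,\Omega_Y$, such that the following hold at $\Omega=\Omega_Y$ for $\sigma=0$ and $\hat\Lambda=\Lambda(a\Omega,\mu)$.*

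*(a) $Q_{\rm rad}$ has a chain of length three. The solution $y_1$ is outgoing at infinity and $y_4$ is ingoing at the horizon.*

*(b) Normalize $S(x_2)=0$, and set $\Theta_1=-2S(x_1)$ and $\Theta_2=-2S(x_3)$. The derivatives $k_j=\partial_\Omega\Theta_j$ are nonzero, and $k_1/k_2$ is not real.*

*(c) The real vector $\Gamma(\mu,a)=(\Theta_1,\Theta_2)|_{\Omega_Y}$ has $\partial_a\Gamma_2\ne0$, and the plane curve $a\mapsto\Gamma$ has nonzero curvature.*

*(d) The vectors $\partial_\mu^2\Gamma$ and $\partial_\mu^3\Gamma$ are linearly independent.*

Fix a point of $\mathcal O$. Apply Lemma 1 with $p=(\Omega,a,\mu,\hat\Lambda,\sigma)$, and then insert Eq. (9) and $\sigma=s/L$. Absorbing the errors into the phases gives the exact QNM condition

$$
F\equiv1+e^{i\theta_1}+e^{i\theta_2}=0,\qquad \theta_j=L\,\Theta_j(\Omega,a,\mu)+O(1). \tag{10}
$$

The $\theta_j$ are holomorphic on a fixed complex ball in $(\Omega,a,\mu)$. After shrinking the ball, Cauchy's estimates allow us to differentiate all remainders. We take $\mathcal M\times\mathcal J$ small enough that the corresponding points $(\Omega_Y,a,\mu)$ lie well inside it.

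At $\Omega_Y$ the three terms of $F$ have comparable moduli, so three strings of QNMs meet there. We interpret this junction as the branching of damped and zero-damping modes observed in Ref. [14]. The proof does not use that interpretation.

For the excitation factor, let $c_1y_1$ be the outgoing solution normalized by $R\sim r^{-2s-1}e^{i\omega r_*}$, and let $c_4y_4$ be the ingoing solution. Their Wronskian gives $2i\omega A_{\rm in}=d\,c_1c_4[y_1,y_4]$. At a QNM, Lemma 1 gives $A_{\rm out}=(1+e_0)c_4/c_1$. Hence

$$
B_n=\frac{\mathcal N}{\partial_\omega F}\bigg|_{\omega_n},\qquad
\mathcal N=\pm\frac{i(1+e_0)}{2L\,d\,c_1^2(1+e_2)}. \tag{11}
$$

As $\rho\to0$, both $S$ and $\Omega r_*$ are combinations of $1/\rho$, $\ln\rho$, and $1$, up to $o(1)$, with coefficients holomorphic in $p$. Comparing the two normalizations shows that $\ln c_1$, and hence $\ln\mathcal N$, is holomorphic and $O(L)$ on the ball. Thus $\ln\mathcal N$ has bounded derivatives with respect to $\omega=L\Omega$ and $La$.

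**Resonant excitation near the junction—** The equations $F=\partial_\Omega F=0$ are linear in the two exponentials. They give $e^{i\theta_j}=X_j$, where

$$
X_1=\frac{\partial_\Omega\theta_2}{\partial_\Omega(\theta_1-\theta_2)},\qquad
X_2=\frac{\partial_\Omega\theta_1}{\partial_\Omega(\theta_2-\theta_1)}.
$$

By Lemma 2(b), these functions have bounded holomorphic logarithms. The multiple zeros in the ball are therefore exactly the solutions of

$$
(\Psi_1,\Psi_2)\in\mathbb Z^2,\qquad
\Psi_j\equiv\frac{\theta_j+i\ln X_j}{2\pi}=\frac{L\Theta_j}{2\pi}+O(1). \tag{12}
$$

Similar pairs of quantization conditions locate repeated eigenvalues of an anharmonic oscillator [17]. Eigenvalue collisions in a Y-shaped spectrum are also known for a $PT$-symmetric model [18]. Our task is to bring solutions of Eq. (12) close to real spins without such a symmetry.

*Distance to an EP.* For real $(\mu,a)$, Lemma 2(b) allows us to solve ${\rm Im}\,\Psi_1={\rm Im}\,\Psi_2=0$ for $\Omega=\Omega_Y+O(1/L)$. At that frequency $\Psi$ takes a real value

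$$
\Psi^*(\mu,a)=\frac{L}{2\pi}\Gamma(\mu,a)+O(1)\in\mathbb R^2, \tag{13}
$$

and the remainder has bounded derivatives.

Write $\dot\Gamma=\partial_a\Gamma$. The Jacobian of $(\Theta_1,\Theta_2)$ with respect to $(a,\Omega)$ is $\mathcal D=k_2\dot\Gamma_1-k_1\dot\Gamma_2$. By Lemma 2(b,c), $\mathcal D/k_2$ is not real, and in particular $\mathcal D\ne0$.

Suppose that $n\in\mathbb Z^2$ and that $\delta=n-\Psi^*(\mu,a_*)$ has $|\delta|\le1$. The inverse function theorem, applied to $\Psi/L$, gives a solution of $\Psi=n$ with

$$
L(a_{\rm EP}-a_*)=2\pi\,\frac{k_2\delta_1-k_1\delta_2}{\mathcal D}+O(|\delta|/L). \tag{14}
$$

Since $k_2/\mathcal D$ is not real, Eq. (3) holds whenever

$$
g^2\le\delta_1\le2g^2,\qquad |\delta_2|\le c'g^2, \tag{15}
$$

where $c'>0$ is a sufficiently small constant.

*Shape of the resonance.* Put $\zeta=\omega-\omega_{\rm EP}$ and $l_j=\partial_a\Theta_j$. For bounded $\zeta$ and $\alpha$,

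$$
F=1+\frac{k_2e^{i(k_1\zeta+l_1\alpha)}-k_1e^{i(k_2\zeta+l_2\alpha)}}{k_1-k_2}+O(1/L). \tag{16}
$$

At the origin $F=\partial_\zeta F=0$ exactly, while

$$
\partial_\zeta^2F=-k_1k_2+O(1/L),\qquad
\partial_\alpha F=\frac{i\mathcal D}{k_1-k_2}+O(1/L).
$$

Both are bounded away from zero, so the zero is exactly double. On a neighborhood of fixed size, the implicit function theorem describes the zero set as $\gamma\alpha=\zeta^2[1+O(\zeta)]$, where

$$
\gamma=-\frac{2\,\partial_\alpha F}{\partial_\zeta^2F}\bigg|_0=\frac{2i\mathcal D}{k_1k_2(k_1-k_2)}+O(1/L). \tag{17}
$$

Solving for $\zeta$ and using Eq. (11) proves (i), with $B_0=(\mathcal N/\partial_\zeta^2F)|_0$.

For (ii), consider the leading term of Eq. (16) at $\alpha=0$. It has infinitely many zeros. Otherwise Hadamard's theorem would make it a polynomial times one exponential, although the exponents $0,k_1,k_2$ are distinct.

At a multiple zero, the linear system above forces $e^{ik_1\zeta}=e^{ik_2\zeta}=1$. Then $k_1\zeta$ and $k_2\zeta$ are both real, so $\zeta=0$. All other zeros are thus simple. By compactness in $(k_1,k_2)$ and Rouché's theorem, a fixed annulus contains zeros of $F$ for small $\alpha$ and large $L$, and $|\partial_\zeta F|\asymp1$ at each of them. Equation (11) now gives (ii).

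It remains to satisfy Eq. (15). We use van der Corput's estimate [19]: if $\phi$ is real on an interval of length $O(L)$ and $|\phi''|\asymp h/L$ with $1\le h\le L$, then

$$
\sum_n e^{2\pi i\phi(n)}=O(\sqrt{hL}). \tag{18}
$$

*Proof of (A).* Fix $a_*$ and $\nu\in\mathbb Z^2\setminus\{0\}$. The function $\phi(m)=\nu\cdot\Psi^*(m/L,a_*)$ satisfies

$$
\phi''=\frac{\nu\cdot\partial_\mu^2\Gamma}{2\pi L}+O(L^{-2}).
$$

By Lemma 2(d), $\nu\cdot\partial_\mu^2\Gamma$ has finitely many zeros in $\mathcal M$. Outside arbitrarily small fixed neighborhoods of them, Eq. (18) applies. Therefore $\sum_m e^{2\pi i\phi(m)}=o(L)$.

By Weyl's criterion, the points $\Psi^*(m/L,a_*)$ become equidistributed in $\mathbb R^2/\mathbb Z^2$ as $\ell\to\infty$. The fraction of $m$ that satisfy Eq. (15) thus tends to its area $2c'g^4$. This proves (A).

*Proof of (B).* Fix $(\ell,m)$. By Lemma 2(c), the curve $a\mapsto\Psi^*$ is a graph $\Psi_1^*=f(\Psi_2^*)$ over an interval of length $\asymp L$, with $|f''|\asymp1/L$. Each integer $n_2$ in this interval determines a real spin $a_*$ with $\delta_2=0$. We need $-f(n_2)$ to lie in $[g^2,2g^2]$ modulo one.

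We use the tangent argument of Bambah and Chowla [20]. On the middle half of the interval, $f'$ covers a range whose length is bounded below. It therefore takes a rational value $u/v$, with $v$ a fixed sufficiently large integer. Let $n_0$ be the integer nearest to the point where it does so, and consider

$$
f(n_0+vj)-uj,\qquad 0\le j\le C_1\sqrt L.
$$

As a function of $j$, this has initial slope $O(1/L)$ and second derivative of size $\asymp1/L$. For large $C_1$ it changes by more than $2$, in steps of size $O(L^{-1/2})$. Modulo one, it thus visits every interval of length at least $C^2L^{-1/2}$. This gives Eq. (15) for $g\ge CL^{-1/4}$.

For the count, we use the Erdős–Turán inequality [19]. For any integer $H\ge1$, it bounds the deviation from uniform distribution by a constant times

$$
\frac LH+\sum_{h=1}^{H}\frac1h\Big|\sum_{n_2}e^{2\pi ihf(n_2)}\Big|.
$$

With Eq. (18) and $H\asymp L^{1/3}$, this is $O(L^{2/3})$. The main term of the count is $\asymp g^2L$, and it dominates when $g\ge CL^{-1/6}$. Different $n_2$ give different solutions of Eq. (12). This proves (B). ∎

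**Conclusions and Discussion—** Resonant excitation needs no extra field, environment, or tuning to become arbitrarily strong. Every sufficiently rapidly rotating subextremal Kerr black hole has infinitely many resonant pairs. Neither a uniform lower bound on overtone separation nor a uniform bound on the ratio of neighboring excitation factors can hold for it. The argument also establishes the three laws of Ref. [3] for these rotating black holes, with controlled errors and without a two-level truncation.

The threshold $a_1$ and the required size of $\ell$ are not made explicit. The modes have $|{\rm Im}\,\omega|\asymp L$, and we make no claim about their detectability. Indeed, Eq. (4) gives $B_++B_-=O(B_0)$, in agreement with the destructive interference found in Ref. [4]. We do not know whether the exponent $1/4$ is optimal, or whether some solution of Eq. (12) has exactly real spin.

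## Supplemental material

### A. Proof of Lemma 1

We use the Liouville–Green bound of Ref. [15], Chap. 6, Theorem 11.1. Along a progressive path, let $w$ be whichever of $S'^{-1/2}e^{\pm iLS}$ has the growing exponential. The solution that matches $w$ at the starting point, asymptotically if that point is singular, equals $w(1+e)$ with

$$
|e|,\ \left|\frac{e'}{LS'}\right|\le e^{\mathcal V/L}-1,\qquad
\mathcal V=\int\left|Q^{-1/4}(Q^{-1/4})''\,dx\right|. \tag{S1}
$$

The integral converges at both permitted types of endpoint.

At $p_0$, the Stokes curves divide a thin neighborhood of the arcs into $N+2$ regions. Region $0$ is the inner side. The others are numbered so that regions $0$, $j$, and $j+1$ meet at $x_j$. The tails start in regions $1$ and $N+1$.

The action opens each angle $2\pi/3$ to $\pi$. After trimming, it therefore maps each region onto a rectangle whose base consists of the bounding Stokes curves.

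Mark one point on each of the three Stokes curves near each $x_j$. Choose an interior point in each region, lying on the tail in regions $1$ and $N+1$. Straight segments in the rectangle join it progressively to the marked points on that region's boundary. In the two end regions, extend these paths backward along the tails.

These paths avoid the zeros, and $Q(x;p)/Q(x;p_0)\to1$ uniformly on them as $p\to p_0$. They therefore remain progressive near $p_0$. Equation (S1) supplies one solution $y_j$ for each region. It is holomorphic in $p$ and has WKB form, with relative error $O(1/L)$, at that region's marked points.

Put $u=S'^{-1/2}e^{iLS}$ and $v=S'^{-1/2}e^{-iLS}$, so that $[u,v]=-2iL$. Near $x_j$ we have $y_0\simeq u$. Up to normalization, $y_j\simeq v$ and $y_{j+1}\simeq v$, where $v$ is continued from region $0$ around opposite sides of $x_j$.

One turn around $x_j$ sends $S$ to $2S(x_j)-S$ and multiplies $S'^{-1/2}$ by $\mp i$. It thus sends $v$ to $\mp i\,e^{-2iLS(x_j)}u$. The sense of the turn is the same for every $j$. Evaluating Wronskians at the marked points, we find for $\hat y_j=y_j/[y_0,y_j]$ that

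$$
[\hat y_j,\hat y_{j+1}]=\frac{\pm2L\,e^{-2iLS(x_j)}}{(-2iL)^2}\,[1+O(1/L)].
$$

This expression does not depend on the normalizations of $y_j$ and $y_{j+1}$.

All $\hat y_j$ have unit Wronskian with $y_0$, so they differ by multiples of $y_0$. Consequently

$$
[\hat y_1,\hat y_{N+1}]=\sum_{j=1}^N[\hat y_j,\hat y_{j+1}].
$$

Both $[y_0,y_1]$ and $[y_0,y_{N+1}]$ equal $-2iL[1+O(1/L)]$, which gives Eq. (8). At a zero, $y_{N+1}/y_1=[y_0,y_{N+1}]/[y_0,y_1]$. This gives the last assertion. ∎

### B. Proof of Lemma 2

*Scaling.* Define $\epsilon$ by $\Lambda(\mu/2,\mu)=\mu^2(1+\epsilon^2)$. By homogeneity, Eq. (9) becomes

$$
J(1+\epsilon^2,1/2,1,0)=\pi(1-\mu)/\mu.
$$

Thus $\mu$ is analytic in $\epsilon^2$, has negative derivative, and equals $\mu_c$ at $\epsilon=0$. Introduce $P$, $W$, and $z$ through

$$
a=\sqrt{1-\epsilon^6P^2},\qquad \Omega=\frac{\mu\tau}{2},\qquad \tau=a+\epsilon^4PW,\qquad \rho=2\epsilon z. \tag{S2}
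$$

Let $G=\epsilon\coth\epsilon z$ and $H=\epsilon/\sinh\epsilon z$, so that $G^2=H^2+\epsilon^2$. Then $d=2\epsilon^3P$, and

$$
r-1=\epsilon^2PG,\qquad \Delta=\epsilon^4P^2H^2,\qquad
\frac KL=\mu\epsilon^2P\left(\epsilon^2W+\tau G+\tfrac12\tau\epsilon^2PH^2\right).
$$

Substitution gives $Q_{\rm rad}\,d\rho^2=(\mu\epsilon)^2q\,dz^2$, with

$$
q=\tau^2+\epsilon^2W^2+2\tau WG+H^2\left(-D+\tau^2PG+\tfrac14\tau^2\epsilon^2P^2H^2\right). \tag{S3}
$$

Here

$$
D=\epsilon^{-2}\left[\Lambda(a\Omega,\mu)/\mu^2-\tau^2-\tau\epsilon^4PW\right]=1+O(\epsilon^2).
$$

On compact sets with $z\ne0$, the function $q$ is analytic in $\epsilon^2$. At $\epsilon=0$ it equals

$$
q_0=1+\frac{2W}{z}-\frac1{z^2}+\frac P{z^3}. \tag{S4}
$$

We first construct the chain for $q_0$, asking only that its tails be progressive.

*A family with a double zero.* For $b>0$ put

$$
z_0=-b+i\sqrt{1+3b^2}=i|z_0|e^{i\beta},\qquad z_1=be^{-2i\beta}.
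$$

Then $|z_0|^2=1+4b^2$, $\sin\beta=|z_1/z_0|$, and $0<\beta<\pi/6$. One checks that $z_0^2+2z_0z_1=-1$. Hence

$$
q_0=\frac{(z-z_0)^2(z-z_1)}{z^3}\quad\text{for}\quad P=-z_0^2z_1=b(1+4b^2),\quad W=-z_0-\frac{z_1}{2}. \tag{S5}
$$

This family covers all $P>0$ and has ${\rm Im}\,W<0$.

Let $\Pi$ be the region $|z_1|\le|z|\le|z_0|$, $-2\beta\le\arg z\le\pi/2+\beta$. Its angular width lies between $\pi/2$ and $\pi$. On $\Pi$ take $z\sqrt{q_0}=(z-z_0)t$, where $t=(1-z_1/z)^{1/2}$ is the principal root. Define

$$
I_0(P)=\int_{z_1}^{z_0}\sqrt{q_0}\,dz
$$

along a path in $\Pi$.

Differentiating $q_0(z_0)=0$ along the family gives $2\,dW/dP=-z_0^{-2}$. Using $t$ as the integration variable, we obtain

$$
P\frac{dI_0}{dP}=-P\int_{z_1}^{z_0}\frac{z+z_0}{2z_0^2z^2t}\,dz=z_0t_0+z_1V, \tag{S6}
$$

where $t_0=t(z_0)$ and $V=\ln(1+t_0)+\tfrac12\ln(z_0/z_1)$.

We have $1\le|t_0|\le\sqrt{3/2}$ and $0\le\arg t_0\le\beta/2$. Hence ${\rm Im}(z_0t_0)\ge|z_0|/\sqrt2$. The real and imaginary parts of $V$ are positive, and $x\ln(1/x)\le1/e$. Therefore

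$$
{\rm Im}(z_1V)\ge-b\,{\rm Re}\,V\ge-|z_0|\left[\tfrac12\ln\left(1+\sqrt{3/2}\right)+\frac1{2e}\right]>-0.6\,|z_0|.
$$

It follows that $d\,{\rm Im}\,I_0/d\ln P>0.1$ for all $P>0$. Thus ${\rm Im}\,I_0$ has exactly one zero $P_c$, and that zero is simple. Equation (S6) also gives

$$
P\,\frac{d\,{\rm Re}\,I_0}{dP}=\frac P2\ln\frac1P+O(P)\qquad(P\to0). \tag{S7}
$$

*Stokes geometry at $P_c$.* On $\Pi\setminus\{z_0,z_1\}$,

$$
\arg(z\sqrt{q_0})=-\frac\pi2+\beta+\eta,\qquad
\eta=\arg\left(1-\frac z{z_0}\right)+\frac12\arg\left(1-\frac{z_1}z\right).
$$

Both arguments lie in $[0,\pi/2)$, so $0\le\eta<3\pi/4$. On the two radial edges, one of the ratios $z/z_0$ and $z_1/z$ is positive and the other has negative real part. There $\eta\le\pi/4$.

Thus ${\rm Re}(z\sqrt{q_0})>0$ throughout, and ${\rm Im}(z\sqrt{q_0})<0$ on the radial edges. The function $h={\rm Im}\int_{z_1}^z\sqrt{q_0}\,dz$ therefore increases strictly with $\arg z$, and decreases with $|z|$ on those edges.

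At $P=P_c$ we have $h(z_1)=h(z_0)=0$. So $h<0$ on the radial edge through $z_1$, and $h>0$ on the radial edge through $z_0$, apart from those two points. The zero set of $h$ is then a graph over $|z|$. It is a Stokes arc from $z_1$ to $z_0$.

For the first tail, take the segment from $z_1$ to $0$. On it, $\arg(z\sqrt{q_0})\in[\beta,2\beta]$ modulo $\pi$, so it is progressive. In the $\ln z$ plane, the Stokes directions at $z_1$ are

$$
\frac\pi3-\frac{2\psi}3+\frac{2\pi j}{3},\qquad j=0,1,2,\qquad
\psi=\beta+\arg\left(1-\frac{z_1}{z_0}\right)\in\left(0,\frac\pi3\right).
$$

Only $j=0$ points into $\Pi$. The segment has direction $\pi$, which lies strictly between the other two. It therefore starts in the sector opposite to the arc.

For the second tail, take the outward radial ray from $z_0$. On it, $\arg(z\sqrt{q_0})\in[\pi/2+\beta,\pi/2+3\beta/2]$, so it is progressive. Four sectors meet at $z_0$. Since $h>0$ between the arc and the inward radial direction, that direction lies in a sector bounded by the arc. The tail starts in the opposite sector.

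*Splitting the double zero.* We use the holomorphic normal form for two merging turning points [21]. It states that a holomorphic family of quadratic differentials near a double zero can be written as $(E-w^2)\,dw^2$, with $E$ and the local coordinate $w$ holomorphic in the parameters.

Apply it to $q_0\,dz^2$ at $z_0$. Since $\partial_Wq_0(z_0)=2/z_0\ne0$, we can use $(E,P)$ as parameters in place of $(W,P)$. The freedom $(w,E)\to(iw,-E)$ lets us place the second tail in $|\arg w|<\pi/4$. Within that sector, deform its initial part to run along the positive $w$ axis. The arc from $z_1$ then arrives along one of the rays $\arg w=\pm3\pi/4$.

For small $E>0$, let $x_1$ be the zero near $z_1$, and let $x_2$ and $x_3$ be the zeros at $w=-\sqrt E$ and $w=\sqrt E$. The segment between $x_2$ and $x_3$ is a Stokes arc. The half-line $w>\sqrt E$ starts a progressive tail in the sector opposite to it. Away from the zeros, both tails stay progressive because $q_0$ changes by a factor uniformly close to one.

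The other two Stokes curves from $x_2$ are $\sqrt E$ times fixed curves asymptotic to $\arg w=\pm3\pi/4$. One of them therefore follows the old arc as far as a fixed short progressive transversal. So does a Stokes curve from $x_1$. The imaginary part of the action is strictly monotone on the transversal. Hence the two curves join exactly when the action from $x_1$ to $x_2$ is real.

Let $I_1$ be that action and $I_2$ the action from $x_2$ to $x_3$. Integrating $\sqrt{E-w^2}$ explicitly gives

$$
I_1=\Phi(E,P)\pm\frac i4E\ln E,\qquad I_2=\pm\frac\pi2E, \tag{S8}
$$

where $\Phi$ is holomorphic near $(0,P_c)$ and $\Phi(0,P)=I_0(P)$. The signs play no role.

Because $P_c$ is a simple zero of ${\rm Im}\,I_0$, the equation ${\rm Im}\,I_1=0$ has a real solution $P(E)$ that is analytic for small $E>0$. For some $c_0\ne0$,

$$
P(E)-P_c\sim c_0E\ln E,\qquad P'(E)\sim c_0\ln E. \tag{S9}
$$

We have obtained a curve of chains of length three. It can be parametrized by $P$, and $dI_2/dP\ne0$ along it. Moreover,

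$$
\frac{\partial_WI_1}{\partial_WI_2}=\pm\frac{i}{2\pi}\ln E+O(1) \tag{S10}
$$

is not real for small $E$.

*Nondegeneracy.* We claim that $I_1$, $I_2$, $1$, $P^{1/3}$, and $P^{-1/3}$ are linearly independent along this curve. A real linear relation would make

$$
b_1\,{\rm Re}\,\Phi(E,P)+b_2E+b_3+b_4P^{1/3}+b_5P^{-1/3} \tag{S11}
$$

vanish at $P=P(E)$.

Expand Eq. (S11) in powers of $E$ and $P-P_c$. If the series is not zero, consider its nonzero terms of lowest total degree, and take the one with the highest power of $P-P_c$. By Eq. (S9), it dominates all other terms as $E\to0$, which is impossible. So Eq. (S11) vanishes identically.

Now set $E=0$, apply $P\,d/dP$, and continue analytically to $P\to0$. Equation (S7) forces $b_5=b_4=b_1=0$. Then $b_2=b_3=0$ as well, which proves the claim.

The Wronskian of linearly independent analytic functions has only isolated zeros. We can therefore fix a point $P_*$ on the curve, with $E$ small, at which both

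$$
(1,I_1,I_2)\qquad\text{and}\qquad(P^{1/3},P^{-1/3},I_1,I_2) \tag{S12}
$$

have nonzero Wronskian in $P$.

*Return to Kerr.* The actions $I_j$ of $q$ are analytic in $(W,P,\epsilon^2)$ near this point. By Eq. (S10), the conditions ${\rm Im}\,I_1={\rm Im}\,I_2=0$ determine a real-analytic function $W_Y(P,\epsilon)$. The transversal argument above shows that both Stokes arcs persist at $W_Y$.

Define $\Omega_Y$ by Eq. (S2). Let $\mathcal O$ be the image of $0<\epsilon<\epsilon_0$, $|P-P_*|<\epsilon_0$, with $\epsilon_0$ small. Its projections have the stated form, and ${\rm Re}\,\Omega_Y>0>{\rm Im}\,\Omega_Y$.

Compact parts of the tails persist because $q\to q_0$. The two ends need separate checks. On the ray $\arg z=-2\beta$, with $\beta$ taken at $P_c$, Eq. (S3) gives

$$
z^2q=\frac Pz\,[1+o(1)]+\frac{\epsilon^2P^2}{4z^2}\,[1+o(1)]\qquad(|z|+\epsilon\to0).
$$

The two terms have arguments close to $2\beta$ and $4\beta<2\pi/3$. This ray is therefore progressive all the way to the fourth-order pole at $z=0$. There $\arg r\to2\beta$ and $\arg\omega=O(\epsilon^4)$, so $e^{i\omega r}$ decays. The recessive solution is the outgoing one.

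At the other end, follow the radial ray to $Tz_0$, with $T$ large and fixed, and then continue in the direction $e^{i\pi/4}$. For small $\epsilon$, the point $\epsilon z$ stays a fixed distance from $i\pi j$ for all $j\ne0$. Hence $G,H=O(1/T+\epsilon)$ and $q=1+O(1/T+\epsilon)$ on this last ray. Both directions have positive imaginary part, so the whole tail is progressive.

Along this tail ${\rm Re}\,\rho\to+\infty$, and $Q_{\rm rad}$ tends exponentially to a nonzero constant. The recessive solution behaves as

$$
e^{[s/2+iK(r_+)/d]\rho}\ \propto\ (r-r_+)^{-s/2-iK(r_+)/d},
$$

which is the ingoing Frobenius solution.

The entire chain lies in the simply connected domain $\{-\pi/2<\arg z<\pi\}\setminus i[\pi/\epsilon,\infty)$. This domain contains the black hole exterior $z>0$ and no singularity of the equation. The Wronskian computed along the chain is thus the physical one. This proves (a).

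Since $\Theta_j=\pm2\mu\epsilon I_j$, property (b) follows from Eq. (S10) by continuity. Property (c) follows in the same way from $dI_2/dP\ne0$ and the first Wronskian in Eq. (S12).

For (d), hold $a$ fixed. Then $\epsilon=\kappa P^{-1/3}$ with $\kappa=(d/2)^{1/3}$. As $\kappa\to0$, the functions

$$
1,\qquad(\mu_c-\mu)/\kappa^2,\qquad\Gamma_1/\kappa,\qquad\Gamma_2/\kappa
$$

converge, with their $P$ derivatives, to nonzero multiples of $1$, $P^{-2/3}$, $P^{-1/3}I_1$, and $P^{-1/3}I_2$. Up to a common factor, these form the second family in Eq. (S12). For small $\epsilon_0$, the Wronskian of $(1,\mu,\Gamma_1,\Gamma_2)$ with respect to $\mu$ is therefore nonzero. It equals $\det(\partial_\mu^2\Gamma,\partial_\mu^3\Gamma)$, which proves (d). ∎
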